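\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Generic tameness and the base field]{Generic tameness under extension of the base field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16G60; Secondary 16G20}

\keywords{Generic module, tame algebra, separable extension, lift category}


\begin{abstract}
Let $K/k$ be an extension of fields. We prove that a finite dimensional $k$--algebra $A$ is generically tame whenever $A\otimes_kK$ is so, and that the converse holds for all $A$ if and only if $K/k$ is separable. In particular, an algebra over a perfect field is generically tame if and only if it becomes tame over the algebraic closure.
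\end{abstract}

\maketitle

\section{Introduction}

The \textit{endolength} of a module is its length over its own endomorphism ring. A module over a finite dimensional algebra is called \textit{generic} if it is indecomposable, of infinite dimension and of finite endolength. The algebra is called \textit{generically tame} if it has only finitely many generic modules of each endolength, up to isomorphism.

In \cite{CB1}, Crawley-Boevey proved that over an algebraically closed field an algebra is generically tame if and only if it is tame in the sense of Drozd \cite{Dr}. (Algebras of finite representation type are counted as tame.) Generic tameness makes sense over every field, so one asks how it behaves when a $k$--algebra $A$ is replaced by $A_K:=A\otimes_kK$. For finite representation type, invariance under separable extensions is due to Jensen and Lenzing \cite{JL}; see \cite{BHK} for recent work on other finiteness conditions. Here, and throughout, separable extensions need not be algebraic.

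Kasjan showed that generic tameness passes from $A$ to $A_K$ when $K/k$ is separable and algebraic \cite{Ka}; see also \cite{MP}. To our knowledge the passage from $A_K$ to $A$ has remained open, even when $K$ is the algebraic closure of a perfect field. The difficulty comes from division algebras. Modules of one endolength could have endomorphism rings of unbounded degree, and then their summands over $K$ would have unbounded endolength. For this reason P\'erez introduced \textit{semigeneric tameness}, in which the endolength is weighted by this degree. He proved that over a perfect field it is equivalent to tameness over the algebraic closure \cite{Pe}. Bautista, P\'erez and Salmer\'on parametrized the modules of bounded weighted endolength over a generically tame algebra, for an infinite perfect base field \cite{BPS}.

We settle the problem for all fields. The results are the following (see Theorem \ref{main} and Corollary \ref{perfect}).
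\begin{itemize}
\item For any extension $K/k$, if $A_K$ is generically tame, then so is $A$.

\item If $K/k$ is separable and $A$ is generically tame, then so is $A_K$. For every extension which is not separable, this fails for some $A$.

\item Over a perfect field, generic tameness, semigeneric tameness and tameness over the algebraic closure are equivalent.
\end{itemize}
Every field is separable over its prime field. Hence, for algebras defined over a prime field, the known lists of tame algebras are valid over all fields. Corollary \ref{groups} records this for group algebras.

The proof uses matrix reductions in the form of Crawley-Boevey's lift categories \cite{CB3, CB4}; see \cite{Sc} for a recent account. As in \cite{Dr}, almost all members of a one--parameter family must split off, because otherwise long uniserial modules produce a wild problem. In \cite{Dr} this is shown with explicit matrices. We deduce it from a linear bound for extension groups, which is insensitive to division algebras and to inseparability. The reductions are then organized by an induction that involves endolengths only.

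Section \ref{sec2} recalls hereditary algebras and lift pairs. In Section \ref{sec3} we define wild pairs, and show that they give infinitely many generic modules of bounded endolength over every extension field. Section \ref{sec4} contains the bound for extension groups, and Section \ref{sec5} applies it to one--parameter families. In Section \ref{sec6} we describe the objects of bounded size for a pair which is not wild. The results listed above are proved in Section \ref{sec7}. We do not determine which individual algebras stay generically tame under a given inseparable extension.

\section{Preliminaries}\label{sec2}

Fix a field $k$. It acts centrally on all bimodules. Modules are left modules, of any dimension.

\subsection{Hereditary algebras}

The following known facts will be used.
\begin{enumerate}
\item[(F1)] A module of finite endolength is a direct sum of indecomposable modules whose endomorphism rings are local with nilpotent radical. Its endolength is the sum of the endolengths of the distinct isomorphism classes that occur \cite[\S~4]{CB4}.

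\item[(F2)] A connected finite dimensional hereditary algebra $\Lambda$ is of finite, tame or wild type according as its quadratic form is positive definite, positive semidefinite but not definite, or indefinite \cite{DR}. In the first case every module is a direct sum of copies of finitely many finite dimensional indecomposables. In the last case there is a finite extension $k'/k$ and a $\Lambda$--$k'\langle x,y\rangle$--bimodule, finitely generated and projective on the right, whose tensor functor is fully faithful \cite{Ri1}, \cite[\S~8]{CB4}.

\item[(F3)] Let $\Lambda$ be tame. It has a unique generic module \cite{Ri2, AHK}. The universal localization of $\Lambda$ at the simple regular modules of one tube is a hereditary order, that is, a hereditary noetherian prime ring which is finite over its center \cite[Theorem 4.2]{CB2}. Its modules are the $V$ with $\Hom(X,V)=0=\Ext^1(X,V)$ for all $X$ in that tube. They include the generic module and the modules in all other tubes.
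\end{enumerate}

\begin{definition}\label{chart}
{\rm A \textit{chart} of a $k$--algebra $H$ is a ring epimorphism $H\to\Gamma$, where $\Gamma$ is a hereditary noetherian prime algebra, free of finite rank over a central subalgebra $O=k[t,1/h]$, with the following property. The indecomposable $H$--modules $X$ of finite endolength which are not $\Gamma$--modules are finite dimensional, there are finitely many of each endolength, and for each of them one of the functors $\Hom_H(X,-)$, $\Hom_H(-,X)$ vanishes on all $\Gamma$--modules.}
\end{definition}

The proper factor rings of $\Gamma$ are artinian serial rings \cite{EG}, so their modules are direct sums of finitely many types of uniserial modules. By (F1), the only infinite dimensional indecomposable $\Gamma$--module of finite endolength is the simple module over $\Gamma\otimes_Ok(t)$. An indecomposable module of endolength $d$ on which a polynomial $f$ is not invertible is killed by $f^d$. Hence inverting a nonzero polynomial gives another chart. We call this \textit{shrinking} the chart.

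The localization in (F3) is a chart. Indeed, it is finitely generated as an algebra, so $O$ exists by the Artin--Tate lemma and Noether normalization. The modules $X$ are the preprojective ones, the preinjective ones and those in the chosen tube. Their endolength tends to infinity with their dimension. The preinjective ones are quotients, and the preprojective ones are submodules, of sums of modules in the tube. With the Auslander--Reiten formula this gives the required vanishing.

A skew polynomial ring $D[x;\sigma,\partial]$ over a finite dimensional division algebra is a chart of itself. It is a principal ideal domain of Gelfand--Kirillov dimension one, hence finite over its center \cite{SW}.

The \textit{index} of a finite dimensional algebra will mean the least $\nu$ such that the $\nu$--th power of its radical is zero.

\begin{lemma}\label{nil}
\mbox{}
\begin{enumerate}
\item For an idempotent $\varepsilon$ of a finite dimensional algebra $R$, the index of $R$ is at most the sum of the indices of $\varepsilon R\varepsilon$ and $(1-\varepsilon)R(1-\varepsilon)$.

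\item If $V$ is a finite direct sum of uniserial $\Gamma$--modules of length at most $l$, then $\End(V)$ has index at most $2l$.
\end{enumerate}
\end{lemma}

\begin{proof}
A product of $n$ radical elements, each lying in one of the four blocks of $R$, passes through $n+1$ idempotents equal to $\varepsilon$ or $1-\varepsilon$. Between two occurrences of the same idempotent lies a radical element of the corresponding corner. This gives (1).

For a nonzero element $v$ of a uniserial module $U$, consider the integer $\text{length}(U)-2\,\text{length}(\Gamma v)$. It increases strictly under any non--isomorphism of uniserial modules that does not kill $v$, and it lies in $[-l,l-2]$. This gives (2).
\end{proof}

\subsection{Lift pairs}

The constructions in this subsection are from \cite{CB3, CB4}. A \textit{pair} $\xi$ consists of a finite dimensional algebra $R$, with radical $J$, and an exact sequence of finite dimensional bimodules
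$$
0\longrightarrow M\longrightarrow E\stackrel{\pi}{\longrightarrow}R\longrightarrow 0\, .
$$
An \textit{object} $Z$ of $\xi$ is a projective $R$--module $P_Z$ with a \textit{structure}, meaning an $R$--linear section $e_Z:P_Z\to E\otimes_RP_Z$ of $\pi\otimes1$. For a bimodule $N$, put $N(Z,Z'):=\Hom_R(P_Z,N\otimes_RP_{Z'})$. The structures on $P_Z$ form an affine space for $M(Z,Z)$. Define
$$
\delta:\Hom_R(P_Z,P_{Z'})\longrightarrow M(Z,Z')\, ,\qquad \delta\theta=e_{Z'}\theta-\theta e_Z\, ,
$$
where we write $\theta$ also for $1\otimes\theta$. It satisfies the Leibniz rule. Its kernel is the space of morphisms $\Hom_\xi(Z,Z')$, and its cokernel is denoted by $\Ext_\xi(Z,Z')$.

The \textit{top} of $Z$ is $TZ:=P_Z/JP_Z$. The \textit{size} $|Z|$ is the length of $TZ$ over $\End_\xi(Z)$. It does not increase on passing to a direct summand. For a finite dimensional object $X$, let $\Add X$ consist of all direct sums of copies of its indecomposable summands. We call $X$ \textit{basic} if these summands are pairwise non--isomorphic.

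A sub--bimodule $N\subset M$ gives the \textit{quotient} pair $\xi/N$, with bimodules $M/N$ and $E/N$. Every object of $\xi/N$ is the image of an object of $\xi$. Let $X=\bigoplus X_j$ be a basic object of $\xi/N$. The \textit{reduction} $\xi[N,X]$ is the pair with ring $R_X=\End_{\xi/N}(X)^{\rm op}$, with $M_X=N(X,X)$, and with
$$
E_X=\{\alpha\in\Hom_R(P_X,E\otimes_RP_X)\mid \alpha\equiv e_X\theta \bmod N\ \text{ for some }\theta\in R_X\}\, .
$$
The functor $Q\mapsto X\otimes_{R_X}Q$ is an equivalence from projective $R_X$--modules to $\Add X$. Adjunction identifies $M_X(Q,Q')$ with $N(X\otimes Q,X\otimes Q')$. It also identifies the structures on $Q$ with the structures for $\xi$ that lift the structure of $X\otimes Q$, compatibly with $\delta$. We therefore regard $\xi[N,X]$ as the full subcategory of objects of $\xi$ whose image in $\xi/N$ lies in $\Add X$. For two such objects, the definitions give an exact sequence
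\begin{equation}\label{ext}
0\to\Ext_{\xi[N,X]}(Z,Z')\to\Ext_\xi(Z,Z')\to\Ext_{\xi/N}(Z,Z')\to0\, .
\end{equation}

Let $T'Z$ be the top of $Z$ in $\xi[N,X]$, and let $\varepsilon_j\in R_X$ be the idempotent of $X_j$. A composition series of the right $R_X$--module $TX$ gives a filtration of $TZ=TX\otimes_{R_X}Q$, natural in $Q$, in which the factor $\varepsilon_jT'Z$ occurs $|X_j|$ times. Thus
\begin{equation}\label{size}
|Z|=\sum\nolimits_j|X_j|\cdot\text{length}_{\End(Z)}(\varepsilon_jT'Z)\, .
\end{equation}

A \textit{descendant} of $\xi$ is a pair obtained from it by finitely many reductions. A reduction of a quotient is a quotient of the reduction formed with the same $X$. Hence every descendant of a quotient of $\xi$ is a quotient of a descendant of $\xi$.

The rings $R_X$ are basic. Reduction with $N=M$ allows us to pass to an equivalent pair with basic ring, and to any \textit{corner}, with ring $\varepsilon R\varepsilon$. Assume now that $R$ is basic, and fix a complete set of orthogonal primitive idempotents $\varepsilon_u$. The indices $u$ are the \textit{vertices}, and $S:=R/J=\prod D_u$ with $D_u$ division algebras. The \textit{support} of $Z$ is the set of $u$ with $\varepsilon_uTZ\neq0$. We call $Z$ \textit{sincere} if its support contains every vertex.

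\subsection{Elementary quotients}

A sub--bimodule $N\subset M$ will be called \textit{elementary} if it contains $JM+MJ$. Choose $\omega\in E$ with $\pi(\omega)=1$. Then $j\mapsto j\omega-\omega j$ defines a bimodule homomorphism $\partial:J\to M/N$. Let $J'$ be its kernel and $L$ its cokernel. Dividing $E$ by $N+JE+EJ$ gives a pair
$$
0\longrightarrow L\longrightarrow E_0\longrightarrow S\longrightarrow0\, .
$$
Its objects are the modules over the algebra $H$ obtained from the tensor algebra over $S$ of $\Hom_{S^{\rm op}}(E_0,S)$ by setting $\pi=1$. So $TZ$ is an $H$--module for each object $Z$.

In $\xi/N$, the restriction of $\delta$ to $\Hom_R(P_Z,JP_{Z'})=J(Z,Z')$ is induced by $\partial$. Since $P_Z$ is projective, it follows that $T$ is a full and dense functor from $\xi/N$ to $H$--modules, with kernel the nilpotent ideal $J'(Z,Z')$. It follows also that
\begin{equation}\label{disj}
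\Ext_{\xi/N}(Z,Z')=\Hom_S(TZ,L\otimes_STZ')
\end{equation}
if $Z$ and $Z'$ have disjoint supports.

\section{Wild pairs}\label{sec3}

\begin{definition}\label{wild}
{\rm A pair is called \textit{wild} if some descendant with basic ring has an elementary sub--bimodule whose algebra $H$ maps onto a finite dimensional wild hereditary algebra.}
\end{definition}

If $\xi$ is not wild, then neither are its descendants and quotients.

\begin{lemma}\label{elem}
Assume that $\xi$ is not wild, and let $N$ be elementary.
\begin{enumerate}
\item For each vertex $u$, both $\sum_{v\neq u}\dim\varepsilon_uL\varepsilon_v$ and $\sum_{v\neq u}\dim\varepsilon_vL\varepsilon_u$ are at most $4\dim D_u$.

\item If $L=\varepsilon_uL\varepsilon_v$ for some $u,v$, then either $H$ is finite dimensional hereditary of finite type, or it has a chart.
\end{enumerate}
\end{lemma}

\begin{proof}
If all $\varepsilon_uL\varepsilon_u$ vanish, then $E_0$ splits, and $H$ is the tensor algebra of the dual of $L$. To prove (1), enlarge $N$ so that only the blocks in the given sum remain. Then $H$ is hereditary, and its valued graph is a star with center $u$, together with isolated vertices. Let $a_v$ and $b_v$ be the dimensions of the block joining $u$ and $v$, over $D_u$ and $D_v$ respectively. The quadratic form is indefinite if $\sum a_vb_v>4$. Hence $\sum a_v\leq4$.

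Statement (2) for $u\neq v$ follows from (F2) and (F3). Suppose $u=v$, and put $D=D_u$ and $n=\dim_DL$. We may ignore the other vertices. If $n\leq1$, then $H$ is $D$ or a skew polynomial ring over $D$. We will show that $n\geq2$ is impossible.

In that case $H$ has infinitely many finite dimensional simple modules. If $k$ is infinite, the structures on the module $D$ form an affine space of dimension $n\dim D$, which is not covered by finitely many orbits of $D^*$. If $k$ is finite, then $L$ has a quotient of dimension one over $D$, and we lift the simple modules of the corresponding skew polynomial ring.

Take six such modules $V_0,\ldots,V_5$. The group $\Ext^1_H(V_0,V_j)$ is the cokernel of a map $\Hom_D(V_0,V_j)\to\Hom_D(V_0,L\otimes_DV_j)$, so it is nonzero. Let $I_0$ and $I$ be the annihilators of $V_0$ and $V_1\oplus\cdots\oplus V_5$. Then $H/II_0$ is a finite dimensional hereditary algebra whose graph is a star with five arms. It is wild, which is a contradiction.
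\end{proof}

For a finite dimensional algebra $A$, let $\xi_A$ be the pair with $R=A\times A$ and $E=M\oplus R$, where $M=A$ with one factor of $R$ acting on each side. Its objects are the homomorphisms $P_1\to P_0$ of projective $A$--modules. Each object is the direct sum of the minimal projective presentation of its cokernel, an isomorphism, and a map $P\to0$.

\begin{proposition}\label{up}
If $\xi_A$ is wild, then $A_K$ is not generically tame for any extension $K/k$.
\end{proposition}

\begin{proof}
Take a descendant and an algebra $H$ as in Definition \ref{wild}. By (F2) there is a fully faithful tensor functor $\Phi$ from $k'\langle x,y\rangle$--modules to $H$--modules. For $n\geq1$, let $U_n$ be $k'(t)$ with $x$ and $y$ acting as $t$ and $t^n$. The modules $\Phi U_n$ are indecomposable and pairwise non--isomorphic, and they have bounded dimension over $k(t)$.

Each $D_u\otimes k(t)$ is a division ring. So $\Phi U_n$ is the top of $P\otimes k(t)$ for a finite dimensional projective module $P$. By projectivity, its structure lifts to a $k(t)$--linear structure on $P\otimes k(t)$. The resulting objects $Z_n$ are indecomposable, infinite dimensional and pairwise non--isomorphic. In $\xi_A$ they are therefore the minimal presentations of pairwise non--isomorphic generic modules $G_n$, of bounded dimension over $k(t)$.

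Let $G'_n$ be an indecomposable summand of the $A_K$--module $G_n\otimes_{k(t)}K(t)$. The $G'_n$ have bounded endolength. They are pairwise non--isomorphic, because over $A$ the module $G'_n$ is a direct sum of copies of $G_n$.

It remains to show that $\dim_KG'_n$ is infinite. If not, the minimal presentation of $G'_n$ is the image of a nonzero $K$--linear idempotent $\theta$ of $Z_n\otimes_{k(t)}K(t)$ of finite rank over $K$. This object lies in our descendant, and its top there is $\Phi(U_n\otimes_{k(t)}K(t))$. The filtration used in \eqref{size} shows that $T\theta$ is nonzero and of finite rank over $K$. Since $\Phi$ is full, and $x$ acts as $t$, the map $T\theta$ commutes with $t$. So its image is a nonzero $K[t]$--submodule of a vector space over $K(t)$. This contradicts the finiteness of the rank.
\end{proof}

\section{A bound for extension groups}\label{sec4}

\begin{proposition}\label{bound}
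Let $\xi$ be a pair which is not wild, with basic ring of index at most $\nu$. Let $W_0,\ldots,W_n$ be objects with pairwise disjoint supports, whose tops have length at most $c$ over $R$. Then
$$
\sum_{j=1}^n\dim\Ext_\xi(W_0,W_j)\,\leq\,8c^2\nu\dim TW_0\, .
$$
The same bound holds for $\sum_{j=1}^n\dim\Ext_\xi(W_j,W_0)$.
\end{proposition}

\begin{proof}
Passing to a corner, assume that $W=\bigoplus W_j$ is sincere. Put $\xi_0=\xi$. Given $\xi_i$, with radical $J_i$ and bimodule $M_i$, put $N_i=J_iM_i+M_iJ_i$ and $\xi_{i+1}=\xi_i[N_i,X_i]$, where $X_i$ is basic with the same indecomposable summands as the image of $W$ in $\xi_i/N_i$. Then $W$ is a sincere object of every $\xi_i$. The supports of the $W_j$ remain disjoint, and neither the lengths nor the dimensions of their tops increase. From \eqref{disj} and Lemma \ref{elem}(1) we get
$$
\sum\nolimits_{j\geq 1}\dim\Ext_{\xi_i/N_i}(W_0,W_j)\leq4c\dim TW_0\, ,
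$$
and similarly in the other direction. In view of \eqref{ext}, it suffices to prove that $M_{2c\nu}=0$.

Let $B_i$ be the endomorphism ring of the projective module underlying $W$ in $\xi_i$. We have $B_{i+1}=\End_{\xi_i/N_i}(W)\subset B_i$. As $W$ is sincere,
$$
M_{i+1}(W,W)=(\rad B_i)M_i(W,W)+M_i(W,W)(\rad B_i)\, .
$$
The space $\sum_{j<i}\rad B_j$ is stable under multiplication by $B_i$ on both sides. By induction, ${\mathfrak n}:=\sum_i\rad B_i$ is a nilpotent subalgebra of $B_0$. Its image in $B_0/\rad B_0=\prod_j\End_R(TW_j)$ acts nilpotently on modules of length at most $c$. So ${\mathfrak n}^c\subset\rad B_0$, and ${\mathfrak n}^{c\nu}=0$. Since
$$
M_i(W,W)\subset\sum\nolimits_{a+b=i}{\mathfrak n}^aM(W,W){\mathfrak n}^b\, ,
$$
the proposition follows.
\end{proof}

\section{One--parameter families}\label{sec5}

In this section $\xi$ is a pair with basic ring which is not wild, $N$ is elementary, and $\Gamma$ is a chart of the corresponding algebra $H$, of rank $r$ over $O$. Let $\mathcal F$ be the class of objects of $\xi$ whose top is a $\Gamma$--module.

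Each $\varepsilon_u\Gamma$ is finitely generated and torsionfree, hence free, over the principal ideal domain $D_u\otimes O$. So there is a finite dimensional projective module $P$, and an $O$--linear structure on $P\otimes O$, giving an object $B$ with $TB=\Gamma$. For an $O$--module $U$, put $B_U:=B\otimes_OU\in\mathcal F$. Its underlying module is $P\otimes_kU$.

A $\Gamma$--module $V$ is a quotient of $\Gamma\otimes_OV$. It also embeds in $\Hom_O(\Gamma,O)\otimes_OV$, and $\Hom_O(\Gamma,O)$ is a finitely generated projective $\Gamma$--module. Thus
\begin{equation}\label{ind}
\text{each $\Gamma$--module is a quotient of some $TB_U$, and embeds in some $TB_U$.}
\end{equation}
We will also use that a map of projective $R$--modules which is injective (respectively, surjective) on tops is split injective (respectively, split surjective).

For a prime $f$ of $O$, the module $\Gamma/f^a\Gamma$ has at most $r$ indecomposable summands. They are uniserial of length at most $ra$. They are free over $O/f^a$, so different pairs $(f,a)$ give non--isomorphic summands. Being projective over $\Gamma/f^a\Gamma$, they have the same residue division algebras as their simple tops. The sum of the dimensions of these division algebras, counted with multiplicity, is therefore at most $\dim\Gamma/f\Gamma$.

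\begin{proposition}\label{family}
After shrinking $\Gamma$, the map $\delta:J'(F,F')\to N(F,F')$ is surjective for all $F,F'\in\mathcal F$.
\end{proposition}

\begin{proof}
Choose sub--bimodules $N=N_0\supset N_1\supset\cdots\supset N_l=0$ whose successive quotients are killed by $J$ on both sides. Let $C_i(F,F')$ be the cokernel of $\delta:J'(F,F')\to(N/N_i)(F,F')$. Write $s$ and $t$ for the two variables in $O^e:=O\otimes O$. The structure of $B$ defines an $O^e$--linear map
$$
\delta_i:\Hom_R(P,J'\otimes_RP)\otimes O^e\longrightarrow\Hom_R(P,(N/N_i)\otimes_RP)\otimes O^e\, .
$$
Its cokernel ${\mathcal C}_i$ satisfies
\begin{equation}\label{alg}
C_i(B_U,B_{U'})={\mathcal C}_i\otimes_{O^e}\Hom_k(U,U')\, .
\end{equation}
We show by induction that, after shrinking, ${\mathcal C}_i=0$ and $C_i$ vanishes on $\mathcal F$. This is clear for $i=0$. Assume it for $i$. Then every homomorphism between the tops of two objects of $\mathcal F$ lifts to a morphism in $\xi/N_i$. Setting $s=t$ in ${\mathcal C}_i=0$, we see that the right multiplications of $\Gamma$ lift to $O$--linear endomorphisms of $B$ in $\xi/N_i$. If $\alpha$ and $\beta$ are morphisms in $\xi/N_i$, and $\theta\in J'(F,F')$, then the Leibniz rule gives
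\begin{equation}\label{leib}
\delta(\beta\theta\alpha)\equiv\beta(\delta\theta)\alpha \mod N_{i+1}\, .
\end{equation}
Now ${\mathcal C}:={\mathcal C}_{i+1}$ is the quotient of $\Hom_R(P,(N_i/N_{i+1})\otimes_RP)\otimes O^e$ by $\delta_{i+1}(\ker\delta_i)$. Endomorphisms of $B$ act on the former module through $TB$. By \eqref{leib}, the module $\mathcal C$ therefore has two commuting actions of $\Gamma$, which extend the two actions of $O$.

Suppose that the support of $\mathcal C$ contains an irreducible curve $\Sigma$ that dominates both factors of $\text{Spec}\,O^e$. The fiber of $\mathcal C$ at the generic point of $\Sigma$ is a nonzero bimodule over the simple algebra $\Gamma\otimes_Ok(t)$. Using matrix units on both sides, we see that its dimension over $k(t)$ is at least $r$. Choose a prime $g$ of $O$ near which the second projection of $\Sigma$ is finite. Choose a nonzero multiple $f$ of $g$ such that $f(s)$ lies in the ideal generated by $g(t)$ on $\Sigma$. For $m\geq1$, put
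$$
W_0=B_{O/f^{m+1}}\, ,\qquad W_b=B_{O/g^b}\quad(1\leq b\leq m)\, .
$$
The $O$--module $O/f^{m+1}$ is isomorphic to its dual. So \eqref{alg} gives
$$
\dim C_{i+1}(W_0,W_b)=\dim{\mathcal C}/(f(s)^{m+1},g(t)^b)\geq\dim({\mathcal C}|_\Sigma)/g(t)^b\geq rb\deg g\, .
$$

Let $\eta$ be the reduction of $\xi/N_{i+1}$ along $N/N_{i+1}$ at the indecomposable summands of the images of $W_0,\ldots,W_m$ in $\xi/N$. There is an exact sequence
\begin{multline*}
\Hom_\eta(W_0,W_b)\longrightarrow\Hom_\Gamma(TW_0,TW_b)\\
\longrightarrow C_{i+1}(W_0,W_b)\longrightarrow\Ext_\eta(W_0,W_b)\longrightarrow0\, .
\end{multline*}
The second term has dimension $rb\deg g$. The image of the first map contains $\Hom_O(O/f^{m+1},O/g^b)$, of dimension $b\deg g$. Consequently, $\dim\Ext_\eta(W_0,W_b)\geq b$.

In $\eta$ the objects $W_0,\ldots,W_m$ have disjoint supports. The lengths of their tops, and the dimension of the top of $W_0$, are bounded independently of $m$. By Lemma \ref{nil}(2), the index of the ring of $\eta$ is bounded by a linear function of $m$. So Proposition \ref{bound} bounds $1+2+\cdots+m$ by a linear function of $m$, which is impossible.

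Therefore $\mathcal C$ is supported on finitely many fibers of the two projections, and it vanishes after shrinking. By \eqref{alg}, the functor $C_{i+1}$ then vanishes on the objects $B_U$. Given $F,F'\in\mathcal F$, use \eqref{ind} to find morphisms $\alpha:F\to B_U$ and $\beta:B_{U'}\to F'$ in $\xi/N_i$ which are injective and surjective, respectively, on tops. Every element of $N_i(F,F')$ has the form $\beta n\alpha$ with $n\in N_i(B_U,B_{U'})$. So \eqref{leib} and $C_i(F,F')=0$ give $C_{i+1}(F,F')=0$. This completes the induction.
\end{proof}

When the conclusion of Proposition \ref{family} holds, we call $\mathcal F$ a \textit{family}. In that case $T$ is a full and dense functor, with nilpotent kernel, from $\mathcal F$ to $\Gamma$--modules. So the members of $\mathcal F$ are determined up to isomorphism by their tops, and they decompose as their tops do. A family in a descendant of a pair will also be called a family in that pair. Shrinking a family means shrinking its chart.

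Let $\mathcal F$ be a family as above. Let $X$ be a basic object of $\xi/N$ such that no indecomposable summand of $TX$ is a $\Gamma$--module, and put $\zeta=\xi[N,X]$. For objects $Z,Z'$ of $\xi$, set
$$
C(Z,Z'):=\coker\big(\delta:\Hom_{\xi/N}(Z,Z')\to N(Z,Z')\big)\, .
$$
This is the group $\Ext(Z,Z')$ in any reduction along $N$ that contains both objects.

\begin{proposition}\label{orth}
Let $\mathcal Y$ be either $\Add Y$, for a finite dimensional object $Y$ of $\zeta$, or a family in $\zeta$. After shrinking $\mathcal F$, and in the second case also $\mathcal Y$, we have $C(F,Y')=0=C(Y',F)$ for all $F\in\mathcal F$ and $Y'\in\mathcal Y$.
\end{proposition}

\begin{proof}
We treat $C(F,Y')$; the other direction is symmetric. In the first case put $O'=k$ and $B'=Y$. In the second case let $O'$ and $B'$ be the analogues for $\mathcal Y$ of $O$ and $B$. In both cases the image of $B'$ in $\xi/N$ is $X'\otimes_kO'$ for a finite dimensional $X'\in\Add X$. The map $\delta$ for $B$ and $X'$ in $\xi/N$ is a matrix over $O$. After shrinking, its cokernel is free, so its kernel commutes with all tensor products. Hence there is a finitely generated $O\otimes O'$--module $\mathcal C$ with
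$$
C(B_U,B'_{U'})={\mathcal C}\otimes_{O\otimes O'}\Hom_k(U,U')\, .
$$
By \eqref{ind} and the fullness of $T$ on families, each $C(F,Y')$ is a quotient of such a group. It therefore suffices to make the support of $\mathcal C$ finite, since one more shrinking then kills $\mathcal C$.

In the first case, suppose that the support is infinite. Then $C(B_{O/f},Y)\neq0$ for all primes $f$. Take $n$ primes $f_j$, and reduce $\xi$ along $N$ at $X$ together with the summands of the $B_{O/f_j}$. By Lemma \ref{nil}, the index of the new ring is bounded independently of $n$. Proposition \ref{bound}, with $W_0=Y$ and $W_j=B_{O/f_j}$, now bounds $n$. This is a contradiction.

In the second case, let $\zeta=\zeta_0,\ldots,\zeta_l$, with $\zeta_{i+1}=\zeta_i[N_i,X_i]$, lead to the descendant in which $\mathcal Y$ is defined. Let $N_l$ be the elementary sub--bimodule used there. For $i<l$, choose an object $Y_i$ of $\zeta_i$ lifting $X_i$. Let $Y_l$ be any object of $\zeta_l$ whose underlying module is free of rank one. By the first case, we may assume that $C(F,Y_i)=0$ for all $F\in\mathcal F$ and all $i\leq l$.

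Suppose that the support of $\mathcal C$ contains a curve. Take a closed point on it, lying over primes $f$ of $O$ and $g$ of $O'$. Put $W_0=B_{O/f^m}$ and $W_b=B'_{O'/g^b}$ for $1\leq b\leq m$. Both $f^m$ and $g^b$ lie in the $b$--th power of the maximal ideal of the point. By Nakayama's lemma,
\begin{equation}\label{low}
\dim C(W_0,W_b)\geq b\, .
\end{equation}
Let $X_l$ be basic with the same summands as the images of $W_1,\ldots,W_m$ in $\zeta_l/N_l$, and put $\zeta_{l+1}=\zeta_l[N_l,X_l]$.

We now carry $W_0$ along these reductions. Let $\eta_0$ be the reduction of $\xi$ along $N$ at $X$ together with the summands of the image of $W_0$. Then $\zeta_0$ is the corner of $\eta_0$ at an idempotent $\varepsilon$, and $W_0$ is supported outside $\varepsilon$. Assume that $\eta_i$ has been constructed, with corner $\zeta_i$. Let $N_i^+$ be the largest sub--bimodule for $\eta_i$ with $\varepsilon N_i^+\varepsilon=N_i$. Let $\eta_{i+1}$ be the reduction of $\eta_i$ along $N_i^+$ at $X_i$ together with the summands of the image of $W_0$. It has $\zeta_{i+1}$ as a corner.

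By \eqref{ext}, the group $\Ext_{\eta_i/N_i^+}(W_0,Y_i)$ is a subquotient of $C(W_0,Y_i)$, so it is zero. We claim that
\begin{equation}\label{van}
\Ext_{\eta_i/N_i^+}(W_0,W_b)=0\qquad(0\leq i\leq l,\ 1\leq b\leq m)\, .
\end{equation}
For $i<l$ this holds because the image of $W_b$ lies in $\Add X_i$. For $i=l$, let $J^+$ and $M^+$ be the radical and the bimodule of $\eta_l$. Since $N_l$ is elementary, we have $J^+\varepsilon M^+\varepsilon\subset N_l^+$. All module homomorphisms from $W_0$ to an object supported on $\varepsilon$ are radical. So, modulo $N_l^+$, the map $\delta$ on them does not depend on the structure of that object. The module underlying $W_b$ is a summand of a power of the one underlying $Y_l$, and \eqref{van} follows.

From \eqref{ext}, \eqref{low} and \eqref{van} we get $\dim\Ext_{\eta_{l+1}}(W_0,W_b)\geq b$. In $\eta_{l+1}$ the $W_j$ have disjoint supports and tops of bounded length, and the top of $W_0$ has bounded dimension. The corner of the ring at $\varepsilon$ has index at most linear in $m$, by Lemma \ref{nil}(2). The complementary corner is Morita equivalent to a subalgebra of $\End_{\xi/N}(W_0)$. The latter ring has index at most linear in $m$, and its radical contains the $r$--th power of every nilpotent subalgebra. By Lemma \ref{nil}(1), the ring of $\eta_{l+1}$ has index at most linear in $m$. As before, this contradicts Proposition \ref{bound} for large $m$.
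\end{proof}

\section{Objects of bounded size}\label{sec6}

A class of objects of a pair will be called \textit{covered} if there are finitely many families ${\mathcal F}_1,\ldots,{\mathcal F}_a$ and a finite dimensional object $Y_0$ such that every object in the class is isomorphic to $F_1\oplus\cdots\oplus F_a\oplus Y$, with $F_i\in{\mathcal F}_i$ and $Y\in\Add Y_0$.

If the objects have size at most $d$, then the top of each $F_i$, in its own descendant, has endolength at most $d$ by \eqref{size}. By (F1) and Definition \ref{chart}, we may then shrink the families at will, provided we enlarge $Y_0$.

\begin{theorem}\label{cover}
If a pair is not wild, then for every $d$ its objects of size at most $d$ are covered.
\end{theorem}

The theorem is trivial for $d=0$. For the rest of this section, fix $d\geq1$ and assume the theorem for $d-1$ and all pairs.

\begin{lemma}\label{split}
Let $\xi$, $N$, $\mathcal F$, $X$ and $\zeta$ be as in Proposition \ref{orth}. After shrinking $\mathcal F$, the following holds. Let $Z$ be an object of $\xi$ with $|Z|\leq d$, such that $TZ$ is the direct sum of a nonzero $\Gamma$--module and a module in $\Add TX$. Then $Z\cong F\oplus Y$ with $F\in\mathcal F$ and $|Y|\leq d-1$.
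\end{lemma}

\begin{proof}
Consider the full subcategory of $\xi/N$ formed by the sums $F\oplus Y$, with $F$ from $\mathcal F$ and $Y\in\Add X$. Let $\mathcal I$ be its ideal generated by the kernel of $T$ and by all morphisms $F\to Y$ and $Y\to F$. By Definition \ref{chart}, every composite $F\to Y\to F'$ is killed by $T$. So $T$ kills ${\mathcal I}^3$, and ${\mathcal I}^q=0$ for some $q$.

For $0\leq i\leq2q$, let ${\mathcal N}_i$ be the sub--bifunctor of $N(-,-)$ consisting of all $n$ with ${\mathcal I}^an{\mathcal I}^b=0$ whenever $a+b=2q-i$. Then
$$
{\mathcal N}_0=N(-,-)\, ,\qquad{\mathcal N}_{2q}=0\, ,\qquad{\mathcal I}{\mathcal N}_i+{\mathcal N}_i{\mathcal I}\subset{\mathcal N}_{i+1}\, .
$$
Membership in ${\mathcal N}_i$ can be tested on matrix entries, also for infinite direct sums. So on $\Add X$ this bifunctor is given by the sub--bimodule $N_i:={\mathcal N}_i(X,X)$ for $\zeta$. We keep this filtration when $\mathcal F$ is shrunk.

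The objects of size at most $d-1$ in each $\zeta/N_i$ are covered. A descendant of $\zeta/N_i$ is a quotient of a descendant of $\zeta$. Hence, by Proposition \ref{family}, each family in $\zeta/N_i$ is, after shrinking, the image of a family in $\zeta$. Finite dimensional objects lift as well. Applying Proposition \ref{orth} finitely many times, we arrange the following:
\begin{itemize}
\item[$(*)$] Each object of size at most $d-1$ in any $\zeta/N_i$ lifts to an object $Y'$ of $\zeta$ such that $C(F,Y')=0=C(Y',F)$ for all $F\in\mathcal F$.
\end{itemize}

Now take $Z$ as in the lemma, and write its image in $\xi/N$ as $F\oplus Y$, where $F\in\mathcal F$. We show by induction on $i$ that, after conjugation, $e_Z$ is congruent modulo ${\mathcal N}_i$ to $e_F\oplus e$, where $e$ is a lift of the structure of $Y$. This is clear for $i=0$. Assume it for $i$.

The object of $\zeta/N_i$ defined by $e$ has size at most $d-1$. Indeed, the ring
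$$
{\mathcal E}=\{\theta\in\End_{\xi/N}(Z)\mid\delta\theta\in{\mathcal N}_i(Z,Z)\}
$$
contains $\End_\xi(Z)$ and the projection $\varepsilon$ onto $Y$. Modulo the nilpotent ideal ${\mathcal I}\cap{\mathcal E}$, the idempotent $\varepsilon$ is central. Since $TF\neq0$, the length of $TY$ over $\varepsilon{\mathcal E}\varepsilon$ is at most $d-1$. This ring acts by endomorphisms in $\zeta/N_i$, so the filtration used in \eqref{size} gives the assertion.

Suppose $i<2q$. By $(*)$, we may replace $e$ by the structure of an object $Y'$ as in $(*)$. Write $e_Z=e^0+n$, where $e^0=e_F\oplus e_{Y'}$ and $n\in{\mathcal N}_i$. Let $\delta^0$ be defined by $e^0$. By $(*)$ and Proposition \ref{family}, there is $\theta\in\mathcal I$ such that $n':=n-\delta^0\theta$ is the block $\varepsilon n\varepsilon$. Then
$$
(1+\theta)e_Z(1+\theta)^{-1}=e^0+(n'+\theta n)(1+\theta)^{-1}\equiv e^0+n'\mod{\mathcal N}_{i+1}\, .
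$$
This completes the induction. The case $i=2q$, together with the bound on the size, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
We may assume that the ring is basic. Each object is sincere in one of finitely many corners, so it suffices to cover the sincere objects of size at most $d$. These exist only if the number $n$ of vertices is at most $d$. Let $m$ be the least length of a filtration of $M$ by sub--bimodules in which each factor is killed by $J$ on both sides, and is concentrated in a single block $(u,v)$. We use lexicographic induction on $(d-n,m)$. If $m=0$, the objects are just the projective modules, and they are covered.

Otherwise, let $M/N$ be the top factor of such a filtration. Then $N$ is elementary, and Lemma \ref{elem}(2) applies. We claim that there is a basic object $X$ of $\xi/N$ such that the objects of size at most $d$ outside $\xi[N,X]$ are covered. If $H$ is of finite type, this follows from (F2).

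If $H$ has a chart, choose a chart $\Gamma_0$ that defines a family. Given $\Gamma_j$, let $X^j$ be the basic object whose top is the sum of all indecomposable $H$--modules of endolength at most $d$ that are not $\Gamma_j$--modules. Let $\Gamma_{j+1}$ be a shrinking of $\Gamma_j$ for which Lemma \ref{split} holds with $X^j$. Put $X=X^d$.

If $|Z|\leq d$, then $TZ$ has at most $d$ isomorphism classes of indecomposable summands. So for some $j\in\{0,\ldots,d\}$, every summand which is a $\Gamma_j$--module is a $\Gamma_{j+1}$--module. Thus $TZ$ is the sum of a $\Gamma_{j+1}$--module and a module in $\Add TX^j$. If the first part is zero, then $Z$ lies in $\xi[N,X]$. The other objects are covered, by Lemma \ref{split} and the theorem for $d-1$. This proves the claim.

Each remaining object $Z$ is sincere in $\xi[N,X']$ for one of the finitely many direct summands $X'=\bigoplus X_j$ of $X$. If $|X_j|\geq2$ for some $j$, then by \eqref{size} the size of $Z$ in $\xi[N,X']$ is at most $d-1$, and we are done.

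Assume that all $|X_j|=1$. Then $TX_j$ has dimension one over the division algebra $\End_H(TX_j)$. So $H$ acts on it through a division algebra, and $TX_j$ is a simple module supported at one vertex. Since $Z$ is sincere in $\xi$, the pair $\xi[N,X']$ has at least $n$ vertices. If it has more, the induction hypothesis applies.

If it has exactly $n$, then there is one $X_j$ for each vertex. As the $TX_j$ are non--isomorphic simple modules, the radical of $\End(X')$ is contained in $J(X',X')$. Hence each of the $m-1$ remaining factors $L'$ of the filtration gives a bimodule $L'(X',X')$ which is killed by the radical on both sides and lies in a single block. These are the factors of a filtration of $M_{X'}$. So the induction hypothesis applies again, and the theorem is proved.
\end{proof}

\begin{corollary}\label{crit}
A finite dimensional algebra $A$ is generically tame if and only if $\xi_A$ is not wild.
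\end{corollary}

\begin{proof}
One implication is Proposition \ref{up} with $K=k$. Assume that $\xi_A$ is not wild. Let $G$ be a generic module of endolength $d$, and let $Z$ be its minimal projective presentation. The map $\End(Z)\to\End(G)$ is surjective, and
$$
TZ=\text{Tor}^A_0(A/\rad A,G)\oplus\text{Tor}^A_1(A/\rad A,G)\, .
$$
Over $\End(G)$ this is a subquotient of $G^c$, where $c$ depends only on $A$. So $|Z|\leq cd$. As $Z$ is indecomposable and infinite dimensional, Theorem \ref{cover} puts it in one of finitely many families, which depend only on $d$. Each family contains at most one such object of finite size, up to isomorphism.
\end{proof}

\section{Extension of the base field}\label{sec7}

Corollary \ref{crit} expresses the failure of generic tameness by finitely many finite dimensional data. This has the following consequence.

\begin{lemma}\label{finite}
Let $A$ be generically tame. Then so is $A_K$ if $K$ is an ultrapower of $k$, or a separable closure of $k$.
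\end{lemma}

\begin{proof}
The wildness of $\xi_A$ is witnessed by a sequence of reductions, an elementary sub--bimodule, a surjection from the finitely presented algebra $H$ to a hereditary algebra $\Lambda$, and an integer vector on which the quadratic form of $\Lambda$ is negative. Once the number of reductions, all dimensions and the vector are fixed, the existence of such data is a first order statement about the structure constants of $A$. The case of an ultrapower now follows from {\L}o\'s's theorem and Corollary \ref{crit}.

The second case goes back to \cite{Ka}; we give a proof. Suppose that $\xi_{A_K}$ is wild, with $K$ a separable closure. The data above, and a complete set of orthogonal primitive idempotents of $\Lambda$, are defined over a finite subextension $k'$. Endomorphism rings and radicals commute with separable extension, and the property of being hereditary descends. Hence $\xi_{A_{k'}}$ is wild, and $A_{k'}$ has infinitely many generic modules $G'$ of endolength at most some $d$.

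As $k'/k$ is separable, $G'$ is a direct summand of $G'\otimes_kk'$. Over $A$ it has endolength at most $d$. By (F1), it is therefore a summand of $G\otimes_kk'$ for a generic $A$--module $G$ of endolength at most $d$. There are finitely many such $G$, and each $G\otimes_kk'$ has finitely many types of indecomposable summands. This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $K/k$ be an extension of fields, and let $A$ be a finite dimensional $k$--algebra.
\begin{enumerate}
\item If $A_K$ is generically tame, then $A$ is generically tame.

\item If $K/k$ is separable and $A$ is generically tame, then $A_K$ is generically tame.

\item If $K/k$ is not separable, then there is a generically tame $k$--algebra $A'$ such that $A'_K$ is not generically tame.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement follows from Corollary \ref{crit} and Proposition \ref{up}.

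To prove the second, take separable closures $k^s\subset K^s$. The extension $K^s/k^s$ is separable. So the spectrum of each finitely generated $k^s$--subalgebra of $K^s$ is generically smooth, and has a $k^s$--point. Consequently, $K^s$ embeds over $k^s$ in an ultrapower $\Omega$ of $k^s$. Applying Lemma \ref{finite} twice, we see that $A_\Omega$ is generically tame. By the first statement for $\Omega/K$, so is $A_K$.

For the third statement, let $p$ be the characteristic. There is a finite purely inseparable extension $k'/k$ such that the local ring $k'\otimes_kK$ is not reduced. Put $A'=k'[x,y]/(x,y)^2$. The algebra with this presentation over $\overline{\mathbb F}_p$ is tame, since its radical has square zero and its separated quiver is the Kronecker quiver. By \cite{CB1} and the first two statements, applied to $\overline{\mathbb F}_p/{\mathbb F}_p$ and $k'/{\mathbb F}_p$, the algebra $A'$ is generically tame.

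On the other hand, $A'_K$ is a commutative local ring whose maximal ideal $\mathfrak m$ needs at least three generators. Reduce its pair along $\mathfrak m$ at the zero map $A'_K\to A'_K$. In this descendant, ${\mathfrak m}^2$ is an elementary sub--bimodule. The corresponding algebra $H$ is the path algebra, over the residue field, of a quiver with two vertices and at least three parallel arrows. It is wild, so $A'_K$ is not generically tame by Corollary \ref{crit}.
\end{proof}

Combining Theorem \ref{main} with the theorems of Crawley-Boevey \cite{CB1} and P\'erez \cite{Pe} recalled in the introduction, we obtain the following.

\begin{corollary}\label{perfect}
For a finite dimensional algebra $A$ over a perfect field $k$, the following are equivalent:
\begin{enumerate}
\item $A$ is generically tame;
\item $A$ is semigenerically tame;
\item $A\otimes_k\overline k$ is tame;
\item $A_K$ is generically tame for every extension $K/k$.
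\end{enumerate}
\end{corollary}

The next statement is the theorem of Bondarenko and Drozd \cite{BD} when the field is algebraically closed. The general case follows from Theorem \ref{main} applied to ${\mathbb F}_p[G]$.

\begin{corollary}\label{groups}
Let $G$ be a finite group, and let $k$ be any field of characteristic $p>0$. The algebra $k[G]$ is generically tame if and only if the Sylow $p$--subgroups of $G$ are cyclic, or $p=2$ and they are dihedral (possibly of order four), semidihedral or generalized quaternion.
\end{corollary}

\end{document}
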